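\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\suc}{\operatorname{succ}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\perm}[1]{\operatorname{S}(#1)}
\newcommand{\GM}{\mathsf{GM}}
\newcommand{\GS}{\mathsf{GS}}
\newcommand{\rest}{\mathord{\restriction}}
\newcommand{\conc}{{}^\frown}

\title[Homogeneous, hence transitive permutation groups]
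{On $\kappa$-homogeneous, hence $\mu$-transitive permutation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{03E35, 03E55, 20B22}
\keywords{permutation group, homogeneous, transitive, Levy collapse}

\begin{document}

\begin{abstract}
Let $\kappa<\lambda$ be infinite cardinals. A group $G$ of permutations
of $\lambda$ is called {\em $\kappa$-homogeneous} iff $[\lambda]^\kappa$
is a single orbit of $G$. It is called {\em $\kappa$-transitive} iff
every injective partial map of $\lambda$ of size at most $\kappa$ is a
restriction of an element of $G$.

P.~M.~Neumann asked whether $\kappa$-homogeneity implies
$\mu$-homogeneity for $\mu<\kappa$. For $\kappa=\omega_1$, counterexamples
are known in several models of set theory. We prove that a positive
answer is consistent as well: if a measurable cardinal is Levy collapsed
to $\omega_2$, then for each $\lambda\ge\omega_2$ every
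$\omega_1$-homogeneous permutation group on $\lambda$ is
$\omega$-homogeneous, and even $\omega$-transitive. So, relative to a
measurable cardinal, this case of the question is independent of ZFC, and
also of ZFC+GCH.

For an arbitrary regular $\kappa>\omega$ we show that if a supercompact
cardinal is Levy collapsed to $\kappa^+$, and the interval
$(\kappa,\lambda]$ still contains a measurable cardinal, then every
$\kappa$-homogeneous permutation group on $\lambda$ is $\mu$-transitive
for all $\mu<\kappa$.
\end{abstract}

\maketitle

\section{Introduction}

We write $\perm\lambda$ for the symmetric group of an infinite cardinal
$\lambda$. By a {\em permutation group on $\lambda$} we mean a subgroup
$G$ of $\perm\lambda$.

Let $\kappa<\lambda$. We call $G$ {\em $\kappa$-homogeneous} iff any
member of $[\lambda]^\kappa$ can be mapped onto any other by an element
of $G$. We call $G$ {\em $\kappa$-transitive} iff every bijection between
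two members of $[\lambda]^{\le\kappa}$ extends to an element of $G$. The
second property implies the first.

By a theorem of Livingstone and Wagner \cite{LW}, a $k$-homogeneous group
of finite degree at least $2k$ is $(k-1)$-homogeneous, and in fact
$(k-1)$-transitive. P.~M.~Neumann \cite{N} initiated the study of the
infinite analogues of this theorem. We are concerned with the following
question of his.
\begin{enumerate}[(i)]
\item[] {\em Let $\mu<\kappa<\lambda$ be infinite cardinals. Must a
$\kappa$-homogeneous permutation group on $\lambda$ be
$\mu$-homogeneous?}
\end{enumerate}

Shelah and Thomas \cite{ShT}, and independently Nyikos, obtained
counterexamples from Martin's Axiom. Hajnal \cite{H} used
$\Box_{\omega_1}$ to construct an $\omega_1$-homogeneous, but not
$\omega$-homogeneous group on $\omega_2$. Shelah and Soukup \cite{ShS1}
proved that such groups exist on every $\lambda\ge\omega_2$ after adding
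$2^{\omega_1}$ Cohen reals to any model, or $\omega_1$ Cohen reals to a
model of $\diamondsuit^+$. In \cite{ShS2} they turned to Neumann's
companion question, whether $\kappa$-homogeneity implies
$\kappa$-transitivity, and found counterexamples to it, some of them in
ZFC.

These results leave open whether an $\omega_1$-homogeneous, but not
$\omega$-homogeneous group can be found in ZFC on some
$\lambda\ge\omega_2$. As far as we know, a positive answer to the question
above was not known to be consistent for any triple of infinite cardinals.

\begin{maintheorem}
If $\theta$ is a measurable cardinal, then the Levy collapse
$\Col(\omega_1,{<}\theta)$ forces that for each $\lambda\ge\omega_2$ every
$\omega_1$-homogeneous permutation group on $\lambda$ is
$\omega$-transitive, and hence $\omega$-homogeneous.
\end{maintheorem}

In section 2 we derive this conclusion from $\diamondsuit$ and a form of
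generic measurability of $\omega_2$ (Theorem \ref{tm:omega1}).

In section 3 we treat all regular $\kappa>\omega$ and all $\mu<\kappa$,
for groups whose degree is at least a measurable cardinal above $\kappa$
(Theorem \ref{tm:regular}). We also observe that the regularity of
$\kappa$ is needed.

In section 4 we check that the assumptions of these theorems hold after
Levy collapses. This proves the Main Theorem and the independence result
(Corollary \ref{cor:indep}). It also gives a model in which, for groups of
large enough degree, $\omega_n$-homogeneity implies
$\omega_m$-transitivity for all $m<n<\omega$ at once
(Theorem \ref{tm:supercompact}).

\medskip

We use the usual notation of set theory. A poset is {\em $\kappa$-closed}
iff its decreasing sequences of length less than $\kappa$ have lower
bounds, and {\em $\sigma$-closed} means $\omega_1$-closed. In sections 2
and 3 forcing is only an auxiliary tool, and symbols such as $\omega_2$
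and $\kappa^+$ keep their ground model meaning.

\begin{definition}
Let a permutation group $G$ on $\lambda$ be fixed. Two sequences
$x,y\in{}^\alpha\lambda$ are {\em equivalent}, in symbols $x\sim y$, iff
$y=g\circ x$ for some $g\in G$.
\end{definition}

Clearly $x\sim y$ implies $x\circ\pi\sim y\circ\pi$ for any reindexing
$\pi$. For an infinite $\mu<\lambda$, the group $G$ is $\mu$-transitive
iff all injective sequences in ${}^\mu\lambda$ are equivalent.

\section{$\omega_1$-homogeneous implies $\omega$-transitive}

\begin{definition}
$\GM$ is the statement that there are a $\sigma$-closed poset $\Q$ and a
$\Q$-name $\dot U$ for a {\em normal $V$-ultrafilter on $\omega_2$}. That
is, it is forced that
\begin{enumerate}[(U1)]
\item $\dot U$ is an ultrafilter of the algebra $\mc P(\omega_2)^V$ which
contains no bounded set,
\item $\dot U$ is closed under intersections of $\omega_1$-sequences
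lying in $V$,
\item every function from $V$ which is regressive on a set in $\dot U$ is
constant on a set in $\dot U$.
\end{enumerate}
\end{definition}

This is a familiar property of the Levy model, see \cite{GJM}.

\begin{theorem}\label{tm:omega1}
Assume $\diamondsuit$ and $\GM$. If $\lambda\ge\omega_2$ and $G$ is an
$\omega_1$-homogeneous permutation group on $\lambda$, then $G$ is
$\omega$-transitive.
\end{theorem}

For the rest of the section we assume these hypotheses and fix $G$, $\Q$
and $\dot U$. Note that CH holds. The plan is to find a set $C$ in which
all increasing $\omega$-sequences are equivalent, and then to show that
$G$ can move every countably infinite set onto a subset of $C$ of order
type $\omega$.

By an {\em ideal} on a set $S$ we always mean a proper ideal $J$ which is
closed under unions of $\omega_1$ many members. It need not contain the
singletons. The members of $\mc P(S)\setminus J$ are {\em $J$-positive}.
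For $q\in\Q$ put
\[
I_q=\{X\subset\omega_2: q\Vdash X\notin\dot U\}.
\]
Then $I_q$ is an ideal on $\omega_2$ which contains the bounded sets.

\begin{lemma}\label{lm:phi}
For each $B\in[\lambda]^{\omega_1}$ there is a $\Q$-name $\dot\varphi$
for an injective function from $\omega_2$ into $B$ such that
$\Vdash x\sim\dot\varphi\circ x$ for all $x\in{}^\omega\omega_2$.
\end{lemma}

\begin{proof}
For $\omega_1<\beta<\omega_2$ pick $g_\beta\in G$ with
$g_\beta[\beta]=B$. For a given $\alpha<\omega_2$, the sets
\[
X_{\alpha,b}=\{\beta:\max(\alpha,\omega_1)<\beta<\omega_2,\
g_\beta(\alpha)=b\}\qquad(b\in B)
\]
partition a final segment of $\omega_2$. In the extension let
$\varphi(\alpha)$ be the unique $b$ with $X_{\alpha,b}\in U$.

If $x\in{}^\omega\omega_2$, then $\varphi\circ x\in V$, and so
$\bigcap_{n<\omega}X_{x(n),\varphi(x(n))}\in U$. Any $\beta$ from this
set satisfies $g_\beta\circ x=\varphi\circ x$. This also shows that
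$\varphi$ is injective.
\end{proof}

Given an ideal $J$ on $\omega_2$, a {\em $J$-tree} is a nonempty set
$T\subset{}^{<\omega}\omega_2$, closed under initial segments, such that
$\suc_T(s)=\{\beta:s\conc\beta\in T\}$ is $J$-positive for each $s\in T$.
The next proof adapts the classical argument showing that, under CH, Namba
forcing adds no reals \cite{Na}.

\begin{lemma}\label{lm:tree}
For each ideal $J$ on $\omega_2$ there is a $J$-tree whose branches are
pairwise equivalent.
\end{lemma}

\begin{proof}
Take $\dot\varphi$ from Lemma \ref{lm:phi} for $B=\omega_1$. By recursion
on the length of $s\in{}^{<\omega}\omega_2$ choose conditions $q_s$ and
ordinals $F(s\conc\alpha)<\omega_1$ such that
\[
q_{s\conc\alpha}\le q_s\quad\text{and}\quad
q_{s\conc\alpha}\Vdash\dot\varphi(\alpha)=F(s\conc\alpha).
\]
For $x\in{}^\omega\omega_2$ put
$a_x=\langle F(x\rest(n+1)):n<\omega\rangle$. A lower bound of the
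conditions $q_{x\rest n}$ forces $\dot\varphi\circ x=a_x$. So
$x\sim a_x$.

For $a\in{}^\omega\omega_1$ define
\begin{align*}
T_a^0&=\{s\in{}^{<\omega}\omega_2:F(s\rest(n+1))=a(n)
\text{ for all }n<|s|\},\\
T_a^{\xi+1}&=\{s\in T_a^\xi:\{\beta:s\conc\beta\in T_a^\xi\}\notin J\},
\end{align*}
and take intersections at limit stages. Let $T_a^\infty$ be the eventual
value. If $\emptyset\in T_a^\infty$, then the sequences all of whose
initial segments are in $T_a^\infty$ form a $J$-tree. All its branches are
equivalent to $a$, so we are done.

Suppose that $\emptyset\notin T_a^\infty$ for every $a$. For
$s\in T_a^0\setminus T_a^\infty$ let $\rk_a(s)$ be the largest $\xi$ with
$s\in T_a^\xi$. Then
\[
E_{a,s}=\{\beta:s\conc\beta\in T_a^{\rk_a(s)}\}\in J.
\]
For all other $s$ put $E_{a,s}=\emptyset$. By CH there are only
$\omega_1$ many $a$, so we can choose $x\in{}^\omega\omega_2$ recursively
such that $x(n)\notin\bigcup_aE_{a,x\rest n}$ for all $n$. Let $a=a_x$.
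Then every $x\rest n$ is in $T_a^0$. By induction on $n$ we get
$x\rest n\notin T_a^\infty$ and $\rk_a(x\rest(n+1))<\rk_a(x\rest n)$,
which is impossible.
\end{proof}

Fix a strong limit cardinal $\chi$ with $\cf(\chi)>\omega_2$ and
$G,\Q,\dot U\in H(\chi)$. By a {\em model} we mean an elementary submodel
of $\langle H(\chi),\in\rangle$ which has $G$, $\Q$ and
$\langle I_q:q\in\Q\rangle$ as elements.

\begin{lemma}[Key Lemma]\label{lm:key}
There are a model $M$ and a set $B\subset M\cap(\omega_2\setminus\omega_1)$
of order type $\omega_1$ with the following properties.
\begin{enumerate}[(a)]
\item $B\cap y$ is finite for each countable $y\in M$.
\item In every $\sigma$-closed generic extension, for each uncountable
$Y\subset B$ there is $J\in M$, an ideal on $\omega_2$ in the sense of
$V$, such that $Y\cap Z$ is uncountable for each $J$-positive $Z\in M$.
\end{enumerate}
\end{lemma}

We postpone its proof and first deduce the theorem.

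\begin{proof}[Proof of Theorem \ref{tm:omega1}]
Fix $M$ and $B$ as in the Key Lemma, and take $\dot\varphi$ from Lemma
\ref{lm:phi} for this $B$. For $r\in\Q$ and $Z\subset\omega_2$ write
\[
E(r,Z)=\{\alpha<\omega_2:r\Vdash\dot\varphi(\alpha)\notin Z\}.
\]

\begin{claim}\label{cl:indep}
There are $q,r\in\Q$ and an ideal $J\in M$ on $\omega_2$ such that
$E(r',Z)\in I_q$ whenever $r'\le r$ and $Z\in M$ is $J$-positive.
\end{claim}

\begin{proof}[Proof of the Claim]
Force with the $\sigma$-closed poset
$\Q\times\Q\times\Col(\omega_1,2^{\omega_2})$. Let $\varphi$ be the
interpretation of $\dot\varphi$ by the first generic filter, and let $U$
be the interpretation of $\dot U$ by the second one.

In the extension $|U|=\omega_1$. Since no new countable sequences of
ground model sets are added, $U$ is closed under countable intersections
and contains no countable set. Hence there is an uncountable
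$D\subset\omega_2$ such that $D\setminus X$ is countable for each
$X\in U$. Apply (b) to the uncountable set $Y=\varphi[D]$. We obtain an
ideal $J\in M$ such that
\begin{equation}\tag{$*$}\label{eq:star}
\varphi[X]\cap Z\ne\emptyset\quad
\text{for all $X\in U$ and all $J$-positive $Z\in M$.}
\end{equation}
Fix this $J$ and a condition $\langle r,q,e\rangle$ which forces
\eqref{eq:star}.

Let $r'\le r$, let $Z\in M$ be $J$-positive, and put $X=E(r',Z)$. If
$X\notin I_q$, then some $q'\le q$ forces $X\in\dot U$. But $r'$ forces
$\dot\varphi[X]\cap Z=\emptyset$, so $\langle r',q',e\rangle$ forces that
\eqref{eq:star} fails. This contradiction proves the claim.
\end{proof}

\begin{claim}\label{cl:C}
There is $C\subset\omega_2$ of order type $\omega_1\cdot\omega$ such that
all increasing sequences in ${}^\omega C$ are equivalent.
\end{claim}

\begin{proof}[Proof of the Claim]
Take $q$, $r$ and $J$ from Claim \ref{cl:indep}. By Lemma \ref{lm:tree}
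and elementarity there is a $J$-tree $T\in M$ whose branches are pairwise
equivalent.

We choose an increasing sequence
$\langle c_\eta:\eta<\omega_1\cdot\omega\rangle$ by recursion. At the
same time, to each finite increasing sequence $s$ of chosen points we
assign a condition $r_s\le r$ and a node $t_s\in T\cap{}^{<\omega}B$ such
that
\[
r_s\Vdash\dot\varphi\circ s=t_s.
\]
Start with $r_\emptyset=r$ and $t_\emptyset=\emptyset$.

At step $\eta$ let $s$ range over the finite increasing sequences from
$\{c_\zeta:\zeta<\eta\}$. There are at most $\omega_1$ of them. Each set
$Z_s=\suc_T(t_s)$ is $J$-positive, and it is in $M$ because $B\subset M$.
So $\bigcup_sE(r_s,Z_s)\in I_q$. Pick $c_\eta$ outside this union and
above the earlier points. For each $s$ there are then
$r_{s\conc c_\eta}\le r_s$ and $b\in Z_s\cap B$ with
$r_{s\conc c_\eta}\Vdash\dot\varphi(c_\eta)=b$. Put
$t_{s\conc c_\eta}=t_s\conc b$.

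Let $C=\{c_\eta:\eta<\omega_1\cdot\omega\}$. If $x\in{}^\omega C$ is
increasing, then $t=\bigcup_nt_{x\rest n}$ is a branch of $T$, and a
lower bound of the conditions $r_{x\rest n}$ forces
$\dot\varphi\circ x=t$. Thus $x\sim t$, and the claim follows from the
choice of $T$.
\end{proof}

By elementarity we may assume that $C\in M$. Split $C$ into consecutive
blocks $C_0<C_1<\dots$ of order type $\omega_1$.

\begin{claim}\label{cl:perm}
All injective sequences in ${}^\omega C$ whose range has order type
$\omega$ are equivalent.
\end{claim}

\begin{proof}[Proof of the Claim]
Such a sequence has the form $y\circ\pi$, where $y$ is increasing and
$\pi\in\perm\omega$. Pick $g\in G$ with $g[C]=C_0$. Each $g[C_n]$ is
cofinal in $C_0$. So we can choose $x(\pi(0)),x(\pi(1)),\dots$ one after
the other in such a way that $x(n)\in C_n$ for all $n$ and
$g\circ x\circ\pi$ is increasing. Since $x$ is increasing as well, Claim
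\ref{cl:C} gives
\[
y\circ\pi\ \sim\ x\circ\pi\ \sim\ g\circ x\circ\pi\ \sim\ y.
\]
So $y\circ\pi$ is in the class of the increasing sequences.
\end{proof}

Now let $z\in{}^\omega\lambda$ be injective. It is enough to show that $z$
is equivalent to one of the sequences of Claim \ref{cl:perm}. Some element
of $G$ maps a superset of $\ran z$ of size $\omega_1$ onto $B$, so we may
assume that $\ran z\subset B$.

Pick $\beta\in B$ above $\ran z$. Since $|\beta|=\omega_1$ and
$\beta,C_0\in M$, there is $h\in G\cap M$ with $h[\beta]=C_0$. For each
$n<\omega$ the set
\[
\{\alpha<\beta:h(\alpha)<h(z(n))\}
\]
is countable and belongs to $M$. By (a) it contains only finitely many
points of $B$. Thus every element of $\ran(h\circ z)$ has finitely many
predecessors in $\ran(h\circ z)$. So this range is a subset of $C$ of
order type $\omega$, as required.
\end{proof}

It remains to prove the Key Lemma. We build $M$ by repeated
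end-extensions, as in the usual proof of the strong Chang conjecture in
the Levy model (see \cite[Chapter XII]{Sh}). As in the construction of a
Luzin set, each new point will be generic for countably many families
listed in advance.

For a countable model $N$ and $\beta<\omega_2$ write
\[
N(\beta)=\{t(\beta):t\in N\text{ is a function with domain }\omega_2\}.
\]
Then $N\cup\{\beta\}\subset N(\beta)$. Since $H(\chi)$ is closed under
$\omega_2$-sequences, witnesses to an existential formula can be chosen
pointwise by a function in $N$. So $N(\beta)$ is a countable model by the
Tarski--Vaught test.

\begin{lemma}\label{lm:step}
Let $N$ be a countable model, and let $\mathfrak B$ be a countable
collection of subfamilies of $N\cap\mc P(\omega_2)$. (These families need
not be in $N$.) Then there is $\beta<\omega_2$ such that
\begin{enumerate}[(1)]
\item $\beta>\sup(N\cap\omega_2)$ and $N(\beta)\cap\beta=N\cap\omega_2$,
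\item if $\mc B\in\mathfrak B$ and $\beta\notin\bigcup\mc B$, then
$\mc B\subset I_q$ for some $q\in N\cap\Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $q\in N\cap\Q$ and $\mc B\in\mathfrak B$, then either
$\mc B\subset I_q$, or by elementarity there are $X\in\mc B$ and
$q'\le q$ in $N$ with $q'\Vdash X\in\dot U$. Hence there is a decreasing
sequence $\langle q_n:n<\omega\rangle$ in $N\cap\Q$ which meets every
dense subset of $\Q$ lying in $N$, and such that for each
$\mc B\in\mathfrak B$ there is $n$ with
\[
\mc B\subset I_{q_n},\quad\text{or}\quad
q_n\Vdash X\in\dot U\text{ for some }X\in\mc B.
\]
Let $W$ be the intersection of all $X\in N\cap\mc P(\omega_2)$ which some
$q_n$ forces into $\dot U$. A lower bound of the sequence forces
$W\in\dot U$, so $W$ is unbounded. Pick $\beta\in W$ above
$\sup(N\cap\omega_2)$. Then (2) holds.

To check (1), let $t\in N$ with $t(\beta)\in\beta$. By (U3), densely many
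conditions force into $\dot U$ either the set
$\{\eta:t(\eta)\notin\eta\}$ or a set $t^{-1}\{\xi\}$ with
$\xi<\omega_2$. So some $q_n$ does this. The first case is excluded by
$\beta\in W$. In the second case we can take $\xi\in N$, and then
$t(\beta)=\xi$ because $\beta\in W$.
\end{proof}

We also recall that a $\diamondsuit$-sequence remains a
$\diamondsuit$-sequence after $\sigma$-closed forcing. Indeed, given a
condition and names for a subset of $\omega_1$ and for a club, take a
decreasing $\omega_1$-sequence below that condition which decides all
proper initial segments of both and forces arbitrarily large ordinals into
the club. Then apply $\diamondsuit$ to the set and the club so decided.

\begin{proof}[Proof of the Key Lemma \ref{lm:key}]
Define sets $S_n$ by
\[
S_0=\omega_2,\qquad S_{n+1}=({}^{\omega_2}S_n)\times\Q,
\]
and for $A\subset S_n$ let
\[
d_n(A)=\{\langle t,q\rangle\in S_{n+1}:t^{-1}[A]\notin I_q\}.
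\]
Each $S_n$ and each $d_n$ belongs to every model. The map $d_n$ is
monotone, commutes with unions of $\omega_1$ many sets, and satisfies
$d_n(\emptyset)=\emptyset$ and $d_n(S_n)=S_{n+1}$. Therefore
\begin{equation}\tag{\dag}\label{eq:pull}
\begin{gathered}
\text{if $J'$ is an ideal on $S_{n+1}$, then}\\
\text{$\{A\subset S_n:d_n(A)\in J'\}$ is an ideal on $S_n$.}
\end{gathered}
\end{equation}

Fix a $\diamondsuit$-sequence $\langle R_\gamma:\gamma<\omega_1\rangle$
with $R_\gamma\subset\gamma$. We define a continuous increasing chain
$\langle M_j:j<\omega_1\rangle$ of countable models and ordinals
$\beta_j$. The model $M_0$ is arbitrary.

Suppose that $M_j$ and $\langle\beta_i:i<j\rangle$ are given. Put
\begin{align*}
\mc A_j^0&=\bigl\{Z\in M_j\cap\mc P(\omega_2):
\{i\in R_j:\beta_i\in Z\}\subset j'\text{ for some }j'<j\bigr\},\\
\mc A_j^{n+1}&=\{d_n(A):A\in\mc A_j^n\}.
\end{align*}
So $\mc A_j^n\subset M_j\cap\mc P(S_n)$. Obtain $\beta_j$ by applying
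Lemma \ref{lm:step} to $M_j$ and to the countably many families
\[
\{t^{-1}[A]:A\in\mc A_\gamma^n\},\qquad
\text{where $\gamma\le j$, $n<\omega$, $t\in M_j\cap{}^{\omega_2}S_n$.}
\]
Let $M_{j+1}=M_j(\beta_j)$.

Finally let $M=\bigcup_{j<\omega_1}M_j$ and $B=\{\beta_j:j<\omega_1\}$.
The ordinals $\beta_j$ are increasing and larger than $\omega_1$, and
$B\cap M_j=\{\beta_i:i<j\}$.

\medskip
\noindent{\it Proof of (a).} We show by induction on $j$ that $B\cap y$
is finite for each countable $y\in M_j$. Such a $y$ is a subset of $M_j$,
so the case $j=0$ is clear. So are the limit stages.

Let $y\in M_{j+1}$ be countable, and put $y'=y\cap\beta_j\in M_{j+1}$.
Then $B\cap y\subset y'\cup\{\beta_j\}$. By Lemma \ref{lm:step}(1) we have
$y'\subset M_j$, hence $\sup y'<\beta_j$, and hence $\sup y'\in M_j$. Pick
an injection $e\in M_j$ from $\sup y'+1$ into $\omega_1$. The ordinal
$\xi=\sup e[y']+1$ belongs to $M_{j+1}\cap\omega_1\subset M_j$. So $y'$ is
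covered by the countable set $e^{-1}[\xi]\in M_j$, and the inductive
hypothesis applies.

\medskip
For (b) we need the following claim.

\begin{claim}\label{cl:ideal}
Let $\gamma\le j<\omega_1$ and $n<\omega$. If there is
$s\in(S_n\cap M_j)\setminus\bigcup\mc A_\gamma^n$, then
$\mc A_\gamma^n\subset J$ for some ideal $J\in M_\gamma$ on $S_n$.
\end{claim}

\begin{proof}[Proof of the Claim]
Fix $\gamma$. We use induction on $j$, for all $n$ simultaneously. If
$j=\gamma$, take $J=\{A\subset S_n:s\notin A\}$. Limit stages above
$\gamma$ follow from the continuity of the chain.

Let $s\in(S_n\cap M_{j+1})\setminus\bigcup\mc A_\gamma^n$, where
$j\ge\gamma$. Write $s=t(\beta_j)$ with $t\in M_j$. We may assume that $t$
maps $\omega_2$ into $S_n$. Then $\beta_j\notin t^{-1}[A]$ for each
$A\in\mc A_\gamma^n$. By Lemma \ref{lm:step}(2) there is
$q\in M_j\cap\Q$ such that $t^{-1}[A]\in I_q$ for all these $A$. In other
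words,
\[
\langle t,q\rangle\in(S_{n+1}\cap M_j)\setminus\bigcup\mc A_\gamma^{n+1}.
\]
The inductive hypothesis gives an ideal $J'\in M_\gamma$ on $S_{n+1}$
with $\mc A_\gamma^{n+1}\subset J'$. By \eqref{eq:pull},
$J=\{A\subset S_n:d_n(A)\in J'\}\in M_\gamma$ is as required.
\end{proof}

\noindent{\it Proof of (b).} Work in a $\sigma$-closed extension, and let
$Y=\{\beta_i:i\in R\}$, where $R\subset\omega_1$ is uncountable. For
$Z\in M\cap\mc P(\omega_2)$ write $R(Z)=\{i\in R:\beta_i\in Z\}$, and call
$Z$ {\em thin} iff $R(Z)$ is countable. There is a club of limit ordinals
$\gamma<\omega_1$ such that
\begin{enumerate}[(i)]
\item if $Z\in M_\gamma$ is thin, then $R(Z)$ is a bounded subset of
$\gamma$,
\item if $Z\in M_\gamma\cap\mc P(\omega_2)$ is not thin, then
$R(Z)\cap\gamma$ is unbounded in $\gamma$,
\item if $J\in M_\gamma$ is an ideal on $\omega_2$ and some thin set is
$J$-positive, then some thin set from $M_\gamma$ is $J$-positive.
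\end{enumerate}
Pick $\gamma$ in this club with $R_\gamma=R\cap\gamma$. By (i) and (ii),
$\mc A_\gamma^0$ is exactly the family of thin sets in $M_\gamma$. If
$i\in R\setminus\gamma$, then
$\beta_i\in M_{i+1}\setminus\bigcup\mc A_\gamma^0$ by (i). So Claim
\ref{cl:ideal} gives an ideal $J\in M_\gamma$ on $\omega_2$ with
$\mc A_\gamma^0\subset J$. By (iii), no thin set is $J$-positive. This is
(b).
\end{proof}

The proof of Theorem \ref{tm:omega1} is now complete.

\section{$\kappa$-homogeneous implies $\mu$-transitive for $\mu<\kappa$}

Lemma \ref{lm:tree} and the Key Lemma are tied to countable sequences. If
the degree of the group is at least a measurable cardinal, then an
ultrafilter can replace both of them.

\begin{definition}
Let $\kappa$ be an uncountable regular cardinal, and let $\rho>\kappa$ be
a cardinal. $\GS(\kappa,\rho)$ is the statement that some $\kappa$-closed
poset forces the existence of an elementary embedding $j:V\to N$ into a
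transitive class such that $j$ has critical point $\kappa^+$,
$j(\kappa^+)>\rho$, and $j[\rho]\in N$.
\end{definition}

This is generic $\rho$-supercompactness of $\kappa^+$ by $\kappa$-closed
forcing, cf.\ \cite{K}.

\begin{theorem}\label{tm:regular}
Assume that $\kappa$ is an uncountable regular cardinal, $\nu>\kappa$ is
measurable, and $\GS(\kappa,2^\nu)$ holds. If $\lambda\ge\nu$ and $G$ is a
$\kappa$-homogeneous permutation group on $\lambda$, then $G$ is
$\mu$-transitive for every $\mu<\kappa$.
\end{theorem}

\begin{proof}
Put $\rho=2^\nu$, and let $\Q$ witness $\GS(\kappa,\rho)$. Fix a
$\nu$-complete non-principal ultrafilter $\mc U$ on $\nu$.

\begin{claim}\label{cl:f}
There is a $\Q$-name $\dot f$ for a function from $\kappa$ into $\nu$ such
that the following are forced:
\begin{enumerate}[(1)]
\item $a\sim\dot f\circ a$ for each $a\in{}^{<\kappa}\kappa$,
\item $|\{\xi<\kappa:\dot f(\xi)\notin Z\}|<\kappa$ for each $Z\in\mc U$.
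\end{enumerate}
\end{claim}

\begin{proof}[Proof of the Claim]
Enumerate $\mc U$ in $V$ as $\vec Z=\langle Z_\eta:\eta<\rho\rangle$, and
work in the extension. We have $j\rest\rho\in N$. Hence $\vec Z\in N$,
because $\alpha\in Z_\eta$ iff $j(\alpha)\in j(\vec Z)_{j(\eta)}$. In $N$
the ordinal $\rho$ has cardinality $\kappa$, so $N$ contains an
enumeration $\langle Z'_\xi:\xi<\kappa\rangle$ of $\mc U$.

Working in $N$, choose distinct points
$b_\xi\in\bigcap_{\zeta\le\xi}Z'_\zeta$ for $\xi<\kappa$. This is
possible, since at step $\xi$ both the sequence of sets and the sequence
of earlier points are in $V$. Let $B=\{b_\xi:\xi<\kappa\}$. Then
$j[B]\in N$ has size $\kappa=j(\kappa)$ in $N$. So there is $g\in j(G)$
with $g[\kappa]=j[B]$. Put $f=j^{-1}\circ(g\rest\kappa)$.

Since $f$ is a bijection from $\kappa$ onto $B$, (2) holds. If
$a\in{}^{<\kappa}\kappa$, then $a$ and $f\circ a$ are in $V$, and
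\[
j(f\circ a)=j\circ f\circ a=g\circ a=g\circ j(a).
\]
So (1) holds by elementarity.
\end{proof}

For $q\in\Q$ and $\xi<\kappa$ consider the set of possible values
\[
P(q,\xi)=\{\beta<\nu:\text{some $r\le q$ forces }\dot f(\xi)=\beta\}.
\]

\begin{claim}\label{cl:h}
For each $q\in\Q$ there is $h(q)<\kappa$ such that $P(q,\xi)\in\mc U$
whenever $h(q)\le\xi<\kappa$.
\end{claim}

Indeed, let $X=\{\xi<\kappa:P(q,\xi)\notin\mc U\}$. Then
$Z=\nu\setminus\bigcup_{\xi\in X}P(q,\xi)$ is in $\mc U$, and $q$ forces
$\dot f[X]\cap Z=\emptyset$. So $|X|<\kappa$ by Claim \ref{cl:f}(2).

\begin{claim}\label{cl:indisc}
There is $C\subset\nu$ of order type $\kappa\cdot\kappa$ such that for
each $\alpha<\kappa$ all increasing sequences in ${}^\alpha C$ are
equivalent.
\end{claim}

\begin{proof}[Proof of the Claim]
By recursion on $\alpha<\kappa$ we declare some pairs
$\langle a,x\rangle\in{}^\alpha\kappa\times{}^\alpha\nu$ {\em legal}, and
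to each legal pair we assign a condition $q(a,x)$ which forces
$\dot f\circ a=x$.
\begin{itemize}
\item The pair of empty sequences is legal, with an arbitrary condition.
\item The pair $\langle a\conc\xi,x\conc\beta\rangle$ is legal iff
$\langle a,x\rangle$ is legal and $\beta\in P(q(a,x),\xi)$. Its condition
is an extension of $q(a,x)$ which forces $\dot f(\xi)=\beta$.
\item A pair of limit length is legal iff all its proper initial segments
are. Its condition is a lower bound of their conditions.
\end{itemize}
By Claim \ref{cl:f}(1), $a\sim x$ for each legal pair.

Choose an increasing sequence
$\langle c_\eta:\eta<\kappa\cdot\kappa\rangle$ such that
$c_\eta\in P(q(a,x),\xi)$ whenever $\langle a,x\rangle$ is legal,
$\ran x\subset\{c_\zeta:\zeta<\eta\}$ and $h(q(a,x))\le\xi<\kappa$. At
each step we have to intersect at most $2^\kappa<\nu$ members of $\mc U$,
so this can be done. Let $C$ be the set of the points $c_\eta$.

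Given increasing $x,y\in{}^\alpha C$, define $a\in{}^\alpha\kappa$
recursively by
\[
a(i)=\max\bigl\{h(q(a\rest i,x\rest i)),\ h(q(a\rest i,y\rest i))\bigr\}.
\]
By the choice of $C$, the pairs $\langle a\rest i,x\rest i\rangle$ and
$\langle a\rest i,y\rest i\rangle$ stay legal for all $i\le\alpha$. Hence
$x\sim a\sim y$.
\end{proof}

Split $C$ into consecutive blocks $\langle C_\xi:\xi<\kappa\rangle$ of
order type $\kappa$, and pick $g\in G$ with $g[C]=C_0$.

Let $\omega\le\mu<\kappa$, and let $z\in{}^\mu\lambda$ be injective. By
$\kappa$-homogeneity we may assume that $\ran z\subset C$. For $i<\mu$ let
$o(i)<\kappa$ be the order type of $z(i)\cap\ran z$. Each $g[C_\xi]$ is
cofinal in $C_0$, and $\kappa$ is regular. So by recursion on $i<\mu$ we
can choose $y(i)\in C_{o(i)}$ such that $g\circ y$ is increasing.

The map $z(i)\mapsto y(i)$ is order preserving. Applying Claim
\ref{cl:indisc} to the increasing enumerations of $\ran z$ and $\ran y$,
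we get $z\sim y$. Applying it once more, we get
\[
z\ \sim\ y\ \sim\ g\circ y\ \sim\ \langle c_i:i<\mu\rangle.
\]
The last sequence does not depend on $z$, so $G$ is $\mu$-transitive.
\end{proof}

\begin{remark}
The conclusion of Theorem \ref{tm:regular} fails in ZFC for every singular
$\kappa<\lambda$. This follows from an elementary variant of the piecewise
monotone groups used in \cite{ShS2}. Let $\sigma=\cf(\kappa)$, and let $G$
be the group of those permutations of $\lambda$ which are unions of at
most $\sigma$ increasing functions.

Let $X,Y\in[\lambda]^\kappa$. Split $X$ into $\sigma$ pieces of order type
less than $\kappa$, and embed these into disjoint subsets of $Y$ by
increasing maps. Do the same in the other direction. The resulting
Cantor--Bernstein bijection from $X$ onto $Y$ is a union of at most
$\sigma$ increasing functions. Take $Z\supset X\cup Y$ with
$|Z\setminus X|=|Z\setminus Y|=\kappa$, treat $Z\setminus X$ and
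$Z\setminus Y$ in the same way, and use the identity outside $Z$. This
shows that $G$ is $\kappa$-homogeneous.

Now let $\mu=\sigma^+<\kappa$. If the ordinal $\mu\cdot\mu$ is split into
$\sigma$ pieces, then some piece meets two of its consecutive
$\mu$-blocks in $\mu$ points, and so its order type exceeds $\mu$. Hence
no element of $G$ maps $\mu\cdot\mu$ onto $\mu$, and $G$ is not
$\mu$-homogeneous.
\end{remark}

\section{Homogeneous permutation groups in the Levy model}

The lifting arguments of this section are standard (see \cite{C}). We
include them to verify our hypotheses in the form in which we stated them.

\begin{proof}[Proof of the Main Theorem]
Let $K$ be $\Col(\omega_1,{<}\theta)$-generic, so $\theta=\omega_2$ in
$V[K]$. The collapse is equivalent to adding a Cohen subset of $\omega_1$
and then forcing with a $\sigma$-closed poset. The first step forces
$\diamondsuit$ and the second one preserves it.

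Let $j:V\to N$ be the ultrapower embedding given by a normal measure on
$\theta$. Then
\[
j(\Col(\omega_1,{<}\theta))\cong\Col(\omega_1,{<}\theta)\times\Q,
\quad\text{where }\Q=\Col(\omega_1,[\theta,j(\theta))),
\]
and $\Q$ is $\sigma$-closed in $V[K]$. If $H$ is $\Q$-generic over
$V[K]$, then $j$ lifts to an embedding $j:V[K]\to N[K][H]$, and
\[
U=\{X\in\mc P(\theta)^{V[K]}:\theta\in j(X)\}
\]
is a normal $V[K]$-ultrafilter. So $\GM$ holds in $V[K]$, and Theorem
\ref{tm:omega1} applies.
\end{proof}

\begin{corollary}\label{cor:indep}
If the existence of a measurable cardinal is consistent, then each of the
following statements is consistent with ZFC+GCH.
\begin{enumerate}[(1)]
\item For each $\lambda\ge\omega_2$, every $\omega_1$-homogeneous
permutation group on $\lambda$ is $\omega$-homogeneous.
\item For each $\lambda\ge\omega_2$, some $\omega_1$-homogeneous
permutation group on $\lambda$ is not $\omega$-homogeneous.
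\end{enumerate}
\end{corollary}

\begin{proof}
For (1), apply the Main Theorem over a model of GCH with a measurable
cardinal. The collapse preserves GCH. The consistency of (2) with GCH is
the theorem of \cite{ShS1}, and it needs no large cardinal.
\end{proof}

\begin{lemma}\label{lm:lift}
Let $\kappa$ be an uncountable regular cardinal, let $\theta>\kappa$ be
supercompact, and let $\dot\R$ be a $\Col(\kappa,{<}\theta)$-name for a
separative poset in which directed sets of size less than $\theta$ have
lower bounds. Then $\Col(\kappa,{<}\theta)*\dot\R$ forces
$\GS(\kappa,\rho)$ for all $\rho>\kappa$.
\end{lemma}

\begin{proof}
We use the absorption theorem \cite[Section 14]{C}: if
$\rho=\rho^{<\kappa}>\kappa$, then every separative $\kappa$-closed poset
of size $\rho$ which collapses $\rho$ to $\kappa$ is forcing equivalent to
$\Col(\kappa,\rho)$.

Let $K*L$ be generic. Increasing $\rho$, we may assume that
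$\rho^\theta=\rho$ and $\dot\R\in H(\rho)$. Let $j:V\to N$ witness that
$\theta$ is $\rho$-supercompact, and put
$\Q=\Col(\kappa,[\theta,j(\theta)))$. Since $\Col(\kappa,\rho)$ is a
factor of $\Q$, the posets $\Q$ and $\R\times\Q$ are equivalent in $N[K]$.
So, if $H$ is $\Q$-generic over $V[K][L]$, then there is an $N$-generic
filter $K'\supset K$ on $\Col(\kappa,{<}j(\theta))$ with
$N[K']=N[K][L][H]$, and $j$ lifts to $j:V[K]\to N[K']$.

In $N[K']$ the set $j[L]$ is a directed subset of $j(\R)$ of size less
than $j(\theta)$, so it has a lower bound. Forcing with $j(\R)$ below this
bound, we lift $j$ to $V[K][L]$. Every sequence of ordinals of length less
than $\kappa$ from $V[K][L][H]$ is in $N$, so $j(\R)$ is $\kappa$-closed
in $V[K][L][H]$. Thus the two steps together form a $\kappa$-closed
forcing over $V[K][L]$, where $\theta=\kappa^+$. Finally,
$j(\theta)>\rho$ and $j[\rho]\in N$.
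\end{proof}

\begin{theorem}\label{tm:supercompact}
Let $\nu$ be a measurable cardinal.
\begin{enumerate}[(1)]
\item If $\omega<\kappa<\theta<\nu$, $\kappa$ is regular and $\theta$ is
supercompact, then $\Col(\kappa,{<}\theta)$ forces that for each
$\lambda\ge\nu$ every $\kappa$-homogeneous permutation group on $\lambda$
is $\mu$-transitive for all $\mu<\kappa$.
\item If there are infinitely many supercompact cardinals below $\nu$,
then in some generic extension, for all $m<n<\omega$ and all
$\lambda\ge\nu$, every $\omega_n$-homogeneous permutation group on
$\lambda$ is $\omega_m$-transitive.
\end{enumerate}
\end{theorem}

\begin{proof}
By the Levy--Solovay theorem, a measurable or supercompact cardinal keeps
its property after forcing with a poset of smaller size. So (1) follows
from Theorem \ref{tm:regular} and Lemma \ref{lm:lift} with trivial
$\dot\R$.

For (2), let $\kappa_1=\omega_1$ and let $\kappa_2<\kappa_3<\dots$ be
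supercompact cardinals below $\nu$. Force with the full support iteration
of the collapses $\Col(\kappa_n,{<}\kappa_{n+1})$, $1\le n<\omega$. In the
extension $\kappa_n=\omega_n$, and $\nu$ is still measurable. Fix
$n\ge1$. The part of the iteration before the $n$th collapse has size less
than $\kappa_{n+1}$, and the part after it is $\kappa_{n+1}$-directed
closed. So Lemma \ref{lm:lift} gives $\GS(\omega_n,2^\nu)$ in the final
model, and Theorem \ref{tm:regular} applies.
\end{proof}

\begin{remark}
Some large cardinal is needed for the Main Theorem. By Hajnal's example
\cite{H} its conclusion refutes $\Box_{\omega_1}$, and so it implies that
$\omega_2$ is a Mahlo cardinal in $L$. We do not know the exact
consistency strength. For regular $\kappa\ge\omega_2$, we also do not know
whether the conclusion of Theorem \ref{tm:regular} can hold already for
$\lambda=\kappa^+$.
\end{remark}

\end{document}
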